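\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\E}{\hat{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Arbitrary smooth weights and a converse theorem]
{Oscillatory integrals with arbitrary smooth weights,
and a converse to a theorem of Kamimoto and Nose}
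\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto and Nose described the decay of weighted oscillatory
integrals by Newton polyhedra when the phase is nondegenerate and both
the phase and the weight lie in a class $\E$ of smooth functions.
We remove the hypothesis on the weight and prove that the hypothesis
on the phase is necessary.
For every smooth weight, flat or not, we define an extended Newton
distance and multiplicity, prove the corresponding estimate, and give a
necessary and sufficient condition for it to be attained.
Conversely, if the integrals with monomial weights over all orthants
have asymptotic expansions and decay as the Newton polyhedron predicts,
then the phase is nondegenerate and lies in $\E$.
For phases of constant sign, the integrals over $\R^n$ suffice for this
conclusion. For phases that change sign they do not: we prove
the estimate over $\R^n$ under a strictly weaker condition.
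\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the behavior as $t\to+\infty$ of
\begin{equation}\label{eq:I}
I(t;\varphi)=\int_{\R^n}e^{itf(x)}g(x)\varphi(x)\,dx .
\end{equation}
All three functions are smooth near the origin, and
\begin{itemize}
\item the \emph{phase} $f$ is real, is not flat at the origin, and $f(0)=0$;
\item the \emph{weight} $g$ is real;
\item $\varphi$ has small compact support.
\end{itemize}
For many phases there is an asymptotic expansion
\begin{equation}\label{eq:exp}
I(t;\varphi)\sim\sum_{\alpha}\sum_{k=1}^{k_0}
C_{\alpha k}(\varphi)\,t^{\alpha}(\log t)^{k-1},
\end{equation}
where $k_0$ and the set of real exponents $\alpha$ do not depend on
$\varphi$, and only finitely many $\alpha$ exceed any given number.

\begin{definition}
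Among the pairs $(\alpha,k)$ such that $C_{\alpha k}$ vanishes on no
neighborhood of the origin, let $(\beta(f,g),\eta(f,g))$ be the
lexicographically largest. Its entries are the \emph{oscillation index}
and its \emph{multiplicity}. If there is no such pair, put
$\beta(f,g)=-\infty$.
\end{definition}

Varchenko \cite{var} related $\beta(f,1)$ and $\eta(f,1)$ to the Newton
polyhedron of a nondegenerate analytic phase. Continuing
\cite{ckn,kn1}, Kamimoto and Nose \cite{kn} extended his theorem to
weights and to smooth phases. Their result has three kinds of
hypotheses. The phase must satisfy their condition (E): it is
nondegenerate and belongs to a class $\E$, which limits its flat part.
The weight must belong to $\E$ too, unless the phase is convenient.
Finally, sign conditions are imposed to obtain equality.
They show by examples that the hypothesis on the weight cannot simply
be dropped, that it is stronger than necessary, and that the most natural
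weakening of it fails \cite[Section~15]{kn}.

We treat each of these hypotheses.

(I) \emph{No hypothesis on the weight is needed}, once the Newton
distance and multiplicity are suitably extended
(Theorem~\ref{thm:upper}). We let exponents have infinite entries.
This makes precise the heuristic of \cite[Section~12.1]{kn} that a flat
term acts like a very distant lattice point.

(II) \emph{The sign conditions are replaced by a necessary and sufficient
condition} (Theorem~\ref{thm:equal}). The leading coefficient is a sum
over all principal faces. Different faces can cancel, so that
\cite[Theorem~4.4]{kn} needs a correction when there are several of them
(Section~\ref{ex:cancel}).

(III) \emph{The condition} (E) \emph{is necessary}
(Theorem~\ref{thm:converse}). It is equivalent to the validity of the
expansion and of the Newton estimate for all monomial weights on all
orthants, or just on $\R^n$ if $f$ has constant sign.
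For phases that change sign, integration over the whole of $\R^n$ allows
additional cancellation. There we prove the estimate under a condition
strictly weaker than (E), but we do not obtain a necessary and
sufficient condition.

Most of the work goes into (III). A degenerate point of a face may
give no contribution to any particular coefficient, and a smooth phase
has in general no resolution of singularities. We use the Bernstein
polynomial of the Taylor series to pass to a polynomial phase, and then
Carlson's theorem to show that the cancellation cannot persist for all
weights. To prove $f\in\E$, we show that the distance from $f$ to $\E$
on a cube is bounded by a power greater than one of that distance on a
slightly larger cube. An iteration of De Giorgi type then makes the
distance zero.

Section~2 contains the definitions, Section~3 recalls earlier work and
Section~4 states the theorems. Monomial weights are treated in
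Section~5, and the two halves of (III) in Sections~6 and~7.
The theorems are proved in Section~8, and Section~9 gives examples.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $\Z_+,\Q_+,\R_+$ consist of the nonnegative numbers,
$\N=\{1,2,\dots\}$, $\1=(1,\dots,1)$, and $e_1,\dots,e_n$ is the
standard basis. We put $Q_\rho=[-\rho,\rho]^n$ and
$\theta_j=x_j\partial_j$. The \emph{torus} is $(\R\setminus\{0\})^n$.
\item For $J\subset\{1,\dots,n\}$ we write $x=(x_J,y)$, where $y$
collects the variables outside $J$.
\item $\Omega$ is $\R^n$ or one of its $2^n$ closed orthants, and
$I_\Omega[\psi]=\int_\Omega e^{itf}\psi\,dx$. Test functions may be
complex valued.
\item $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$
means $A\lesssim B\lesssim A$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Newton polyhedra and the extended Newton distance}

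\subsection{Newton polyhedra}
The Newton polyhedron $P=\Gamma_+(f)$ is the convex hull of the sets
$\alpha+\R_+^n$ with $\partial^\alpha f(0)\neq0$. The function $f$ is
\emph{convenient} if $P$ meets every coordinate axis. Let $S$ be the
finite set of minimal elements of $P\cap\Z^n$ for the componentwise
order, and put
\[
M(x)=\sum_{\alpha\in S}|x^\alpha| .
\]
The facets of $P$ that do not lie in coordinate hyperplanes have
equations $\ip a\alpha=1$ with $a\in\Q_+^n$. Let $\A$ be the set of these
$a$. Thus $P=\{\alpha\in\R_+^n:\ip a\alpha\ge1\text{ for all }a\in\A\}$.
For $u\in\R^n$ define
\[
\nu(u)=\min_{a\in\A}\ip au,\qquad
\A(u)=\{a\in\A:\ip au=\nu(u)\},
\]
and let $\mu(u)$ be the dimension of the linear span of $\A(u)$.

Let $u\in\R_{>0}^n$. The smallest face $\tau=\tau(u)$ of $P$ containing
$u/\nu(u)$ has codimension $\mu(u)$, and its normal cone is generated by
$\A_\tau:=\A(u)$. We denote by $\Delta_\tau$ the convex hull of
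$\A_\tau$, which has dimension $\mu(u)-1$, and by $J(\tau)$ the set of
$j$ such that $a_j>0$ for some $a\in\A_\tau$.

\subsection{The class $\E$ and nondegeneracy}
We work with germs at the origin. By \cite[Proposition~2.17]{kn}, $f$
belongs to the class $\E$ if and only if
\begin{equation}\label{eq:Ehat}
f(x)=\sum_{\alpha\in S}x^\alpha\psi_\alpha(x)
\end{equation}
with smooth $\psi_\alpha$. The reader may take this as the definition.
For a compact face $\gamma$, let $f_\gamma$ be the sum of the terms of
the Taylor series with exponents in $\gamma$. One calls $f$
\emph{nondegenerate} if no such $f_\gamma$ has a critical point in the torus.
The hypothesis of \cite{kn} on the phase is
\begin{itemize}
\item[(E)] $f\in\E$ and $f$ is nondegenerate.
\end{itemize}
For $f\in\E$, $\tau=\tau(u)$ and $J=J(\tau)$, put
\[
f_\tau(x)=\sum_{\alpha\in S\cap\tau}x^\alpha\psi_\alpha(0,y),\qquad
M_\tau(x)=\sum_{\alpha\in S\cap\tau}|x^\alpha| .
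\]
These functions are defined for all $x_J$ and small $y$. If $a$ lies in
the relative interior of $\Delta_\tau$, then $f_\tau$ is the limit of
$r^{-1}f(r^{a_1}x_1,\dots,r^{a_n}x_n)$ as $r\to+0$, and similarly for
$\theta_jf_\tau$ and $M_\tau$.

The next lemma is well known for analytic functions \cite{yos,gil}.

\begin{lemma}\label{lem:grad}
Under {\rm(E)} we have $\sum_j|\theta_jf|\asymp M$ near the origin. If
in addition $f_\gamma\ge0$ for all compact faces $\gamma$, then
$f\asymp M$. The same statements hold for $f_\tau$ and $M_\tau$.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{eq:Ehat}. Replacing each
$\psi_\alpha$ by $\psi_\alpha(0)$ changes $f$ and $\theta_jf$ by $o(M)$,
so we may assume that $f$ is a polynomial. If the first lower bound
fails, the curve selection lemma gives an analytic arc
$x_j=c_jr^{b_j}+\cdots$, with $c_j\ne0$ and $b_j>0$, along which
$\sum|\theta_jf|/M\to0$. Then $\nabla f_\gamma(c)=0$ for the compact
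face $\gamma$ on which $\ip b\cdot$ is minimal, a contradiction. In the
second case each $f_\gamma$ is positive on the torus, and the same
argument applies to $f/M$. The last assertion follows by taking limits.
\end{proof}

\subsection{The extended Newton distance and multiplicity}
With the convention $0\cdot\infty=0$, we also use $\nu(u)$, $\A(u)$,
$\mu(u)$ when some entries of $u$ are $+\infty$. If $\nu(u)$ is finite,
they do not change when these entries are replaced by a large number.
This defines $\tau(u)$ as well.

\begin{definition}\label{def:ext}
Let $g$ be any smooth function. Its \emph{extended support} $\hat S(g)$
consists of the $p\in(\Z_+\cup\{\infty\})^n$ with the following
property: for $J=\{j:p_j<\infty\}$, the function
$(\partial_{x_J}^{p_J}g)(0,y)$ has a nonzero germ at $y=0$.
The \emph{extended Newton distance} $\hat d=\hat d(f,g)$ is given by
\[
1/\hat d=\min\{\nu(p+\1):p\in\hat S(g)\},
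\]
with $\hat d=0$ if no finite value occurs. If $\hat d>0$, the
\emph{extended Newton multiplicity} $\hat m=\hat m(f,g)$ is the maximum
of $\mu(p+\1)$ over the minimizing $p$. The faces $\tau(p+\1)$ for which
$p$ attains both extrema are the \emph{principal faces}. For a principal
face $\tau$ and $J=J(\tau)$, put
\[
g_\tau(x)=\sum_b\frac{x_J^b}{b!}(\partial_{x_J}^bg)(0,y),
\]
where $b\in\Z_+^J$ runs through the finitely many solutions of
$\ip a{b+\1}=1/\hat d$ for all $a\in\A_\tau$. The germ of $g_\tau$ is
nonzero.
\end{definition}

\begin{remark}\label{rem:compare}
For nonflat $g$, the Newton distance $d(f,g)$ and multiplicity $m(f,g)$
of \cite{kn} are obtained by using $\Gamma_+(g)$ instead of $\hat S(g)$.
Both extrema are then attained at a vertex of $\Gamma_+(g)$, which is a
point of $\hat S(g)$. Hence $\hat d\ge d(f,g)$. If $f$ is convenient,
then $\nu(p+\1)=\infty$ whenever $p$ has an infinite entry. If $g\in\E$,
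then each $p\in\hat S(g)$ dominates a point of $\Gamma_+(g)$. In both
cases $\hat d=d(f,g)$ and $\hat m=m(f,g)$.
\end{remark}

Fix $D\in\N$. Apply Taylor's formula, with integral remainder of order
$D$, in each variable in turn. This gives
\begin{equation}\label{eq:dec}
g(x)=\sum_{q\in\{0,\dots,D\}^n}x^qg^{[q]}(x),
\end{equation}
where $g^{[q]}$ is smooth and depends only on the $x_j$ with $q_j=D$.
For any $J$ and $b\in\{0,\dots,D-1\}^J$, the terms with $q_J=b$ form the
decomposition of $x_J^b(\partial^b_{x_J}g)(0,y)/b!$. In particular,
\begin{equation}\label{eq:decbound}
\sup_{Q_\rho}|g^{[q]}|\le
\|(\partial^b_{x_J}g)(0,\cdot)\|_{C^{nD}(Q_\rho)}\quad\text{if }q_J=b .
\end{equation}

\begin{lemma}\label{lem:dec}
Let $\lambda=1/\hat d<\infty$, and let $Da_j>\lambda$ for every nonzero
entry $a_j$ of every $a\in\A$. Discard from \eqref{eq:dec} the terms with
zero germ. Each remaining $q$ satisfies $\nu(q+\1)\ge\lambda$, and
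$\mu(q+\1)\le\hat m$ in case of equality. If both equalities hold, then
$\tau(q+\1)$ is principal. For a principal face $\tau$, the sum of the
terms with $\nu(q+\1)=\lambda$ and $\tau(q+\1)=\tau$ is $g_\tau$.
\end{lemma}

\begin{proof}
Replace the entries $D$ of $q$ by $\infty$, and call the result $p$. By
\eqref{eq:decbound}, $p\in\hat S(g)$. For each $a\in\A$, the numbers
$\ip a{q+\1}$ and $\ip a{p+\1}$ are equal or both exceed $\lambda$. This
proves all assertions but the last. Now $g_\tau$ is the sum of the terms
with $\ip a{q+\1}=\lambda$ for all $a\in\A_\tau$. For such a term
$\nu(q+\1)=\lambda$ and $\tau(q+\1)\subset\tau$. Since
$\mu(q+\1)\le\hat m$, the two faces coincide.
\end{proof}

It follows that $g_\tau$ is the limit of
$r^{\ip a\1-\lambda}g(r^{a_1}x_1,\dots,r^{a_n}x_n)$ for $a$ in the
relative interior of $\Delta_\tau$. Thus $g\ge0$ implies $g_\tau\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
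\section{Earlier studies}

\subsection{The theorem of Kamimoto and Nose}
The following result contains the upper bounds of \cite{var,ckn,kn1}.

\begin{theorem}[{\cite[Theorem~4.1]{kn}}]\label{thm:kn}
Let $f$ satisfy {\rm(E)} and $\nabla f(0)=0$, and let $g$ be nonflat.
Assume that $g\in\E$ or that $f$ is convenient. Then
$I(t;\varphi)=O(t^{-1/d(f,g)}(\log t)^{m(f,g)-1})$
for $\varphi$ of small support.
\end{theorem}

Theorem~4.4 of \cite{kn} asserts that $\beta(f,g)=-1/d(f,g)$ and
$\eta(f,g)=m(f,g)$ under two further hypotheses. First, $g_\tau$ has
constant sign for one principal face $\tau$. Second, either $d(f,g)>1$,
or $f$ has constant sign, or $1/d(f,g)$ is not an odd integer and
$f_\tau$ has no zero in the torus.

\subsection{Related results}
Gilula \cite{gil} proved the estimate for monomial weights, and the
expansion, without resolution of singularities. His phases are
nondegenerate, and either analytic or convenient. The integration by
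parts and the differential equation in Section~5 follow his method.
For $g=1$, Greenblatt \cite{gre} replaced the nondegeneracy of an
analytic phase by a bound on the order of the zeros of the $f_\gamma$.
For $n=2$, analytic phases with weights built from analytic functions
are treated without nondegeneracy in \cite{py,gre2}. The exponents there
are not read off from the Newton polyhedra in the given coordinates.

In the converse direction, the first estimate in Lemma~\ref{lem:grad} is
known to be equivalent to nondegeneracy for analytic $f$ \cite{yos,gil}.
Lower bounds for oscillatory integrals are harder, because of
cancellation. At isolated complex critical points, the existence of
nonzero terms in \eqref{eq:exp} was studied by Jeddi \cite{jed} and
Barlet \cite{bar}. Particular phases outside $\E$ are known to behave
differently from analytic ones \cite[Remark~3.10]{kn}. We know of no
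earlier result that deduces (E) from the behavior of the integrals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

We name two properties that a phase may have on $\Omega$.
\begin{itemize}
\item[(X)] The integrals $I_\Omega[\varphi]$ have expansions of the form
\eqref{eq:exp} for all $\varphi$ supported in some neighborhood of the
origin.
\item[(N)] For each $p\in\Z_+^n$ there is a neighborhood $V_p$ of the
origin such that $I_\Omega[x^p\varphi]=O(t^{-\nu(p+\1)+\ep})$ for all
$\ep>0$ and $\varphi\in C_0^\infty(V_p)$.
\end{itemize}
When (X) holds on $\R^n$, the property (N) says that
$\beta(f,x^p)\le-1/d(f,x^p)$ for all $p$. We also need a weakening of (E).
\begin{itemize}
\item[(F)] $f\in\E$, and for some finite set of pairs
$(b,j)\in\Z_+^n\times\{1,\dots,n\}$ we have
$\sum_{(b,j)}M^{-\nu(b-e_j)}|x^b\partial_jf|\gtrsim M$
near the origin, wherever $M\neq0$.
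\end{itemize}
By Lemma~\ref{lem:grad}, (E) implies (F) with the pairs $(e_j,j)$.
The converse fails (Section~\ref{ex:sign}). The condition (F) is in the
spirit of the weak nondegeneracy that Wall \cite{wal} introduced for
complex singularities.

The first theorem contains Theorem~\ref{thm:kn}, by
Remark~\ref{rem:compare}.

\begin{theorem}\label{thm:upper}
Suppose that $f$ satisfies {\rm(E)}, or that $\Omega=\R^n$ and $f$
satisfies {\rm(F)}. Then {\rm(X)} holds on $\Omega$. Let $g$ be an
arbitrary smooth function. If $\hat d>0$ and the support of $\varphi$ is
small, then
\begin{equation}\label{eq:upper}
|I_\Omega[g\varphi]|\le C(\varphi)\,t^{-1/\hat d}(\log t)^{\hat m-1}
\quad\text{for }t\ge2 .
\end{equation}
If $\hat d=0$, then for each $L$ the integral is $O(t^{-L})$ when the
support of $\varphi$ is small, depending on $L$.
\end{theorem}

To describe the leading term, let $\tau=\tau(u)$ and
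\[
X_\tau=\Bigl\{x\in(\R\setminus\{0\})^n:
\sum_ja_j\log|x_j|=0\text{ for all }a\in\A_\tau\Bigr\}.
\]
Let $d\sigma_\tau$ be $|x_1\cdots x_n|$ times the Euclidean measure of
$X_\tau$ in the coordinates $\log|x_j|$. Let $c_\tau>0$ be the volume of
$\Delta_\tau$, in its own dimension, times the distance from its affine
hull to the origin. A point has measure one in dimension zero.

\begin{theorem}\label{thm:equal}
Let $f$ satisfy {\rm(E)}, and let $g$ be smooth with
$\lambda=1/\hat d<\infty$. For $\varphi$ of small support and each
principal face $\tau$, the limit
\[
C_\tau(\varphi)=c_\tau\Gamma(\lambda)\lim_{\ep\to+0}\int_{X_\tau}
(\ep M_\tau-if_\tau)^{-\lambda}\,g_\tau(x)\,\varphi(0,y)\,d\sigma_\tau
\]
exists, where $x=(x_{J(\tau)},y)$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] $t^{\lambda}(\log t)^{1-\hat m}I(t;\varphi)$ tends to the sum
of the $C_\tau(\varphi)$ over all principal faces.
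\item[(ii)] We have $\beta(f,g)=-1/\hat d$ and $\eta(f,g)=\hat m$ if and
only if, for some $J$, the functional $C_J=\sum_{J(\tau)=J}C_\tau$
vanishes on no neighborhood of the origin.
\item[(iii)] Suppose that, for some $J$, the set $\mathcal F$ of
principal faces with $J(\tau)=J$ is nonempty, and that the $g_\tau$ with
$\tau\in\mathcal F$ are all nonnegative or all nonpositive near the
origin. Then the equalities in {\rm(ii)} hold in each of these cases:
\begin{enumerate}
\item[(a)] $\hat d>1$;
\item[(b)] $f$ is nonnegative or nonpositive near the origin;
\item[(c)] $\lambda$ is not an odd integer, and no $f_\tau$ with
$\tau\in\mathcal F$ vanishes in the torus near the origin;
\item[(d)] $\hat d=1$, and for some $\tau\in\mathcal F$ there are points
of the torus, arbitrarily near the origin, at which
$f_\tau=0$ and $g_\tau\ne0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, under (a) or (b), the pair $(\hat d,\hat m)$ determines
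the oscillation index and its multiplicity for \emph{every} nonnegative
smooth weight. The last theorem is the converse.

\begin{theorem}\label{thm:converse}
For a nonflat smooth function $f$ with $f(0)=0$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $f$ satisfies {\rm(E)};
\item[(ii)] {\rm(X)} and {\rm(N)} hold on every orthant.
\end{enumerate}
If $f$ is nonnegative or nonpositive, they are also equivalent to
\begin{enumerate}
\item[(iii)] {\rm(X)} and {\rm(N)} hold on $\R^n$.
\end{enumerate}
In both situations, {\rm(N)} alone implies that $f$ is nondegenerate.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of monomial weights}

In this section test functions are supported in a small cube that
depends only on $f$.

\subsection{Estimates}

\begin{lemma}\label{lem:poly}
Let $u\in\R^n_{>0}$, $\Delta=\Delta_{\tau(u)}$ and $N>\nu(u)$. There is
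$c>0$ such that, for $x_j=e^{-z_j}$, $z\in\R_+^n$ and $t\ge2$,
\begin{equation}\label{eq:major}
x^u(1+tM)^{-N}\le t^{-\nu(u)}e^{-c\dist(z,(\log t)\Delta)} .
\end{equation}
Consequently
$\int_{[0,1]^n}x^{u-\1}(1+tM)^{-N}dx\lesssim
t^{-\nu(u)}(\log t)^{\mu(u)-1}$.
\end{lemma}

\begin{proof}
For $\zeta\in\R_+^n$ put $l(\zeta)=\min_{\alpha\in S}\ip\alpha\zeta$ and
\[
\Theta(\zeta)=\ip u\zeta-\nu(u)+N\max\{0,1-l(\zeta)\}.
\]
Since $u/\nu(u)\in P$, we have $\ip u\zeta\ge\nu(u)l(\zeta)$. Hence
$\Theta\ge0$, with equality exactly when
$l(\zeta)=\ip{u/\nu(u)}\zeta=1$, that is, on $\Delta$. As $\Theta$ is a
maximum of finitely many affine functions, Hoffman's error bound
\cite{hof} gives $\Theta\ge c\dist(\cdot,\Delta)$ on $\R_+^n$. With
$s=\log t$, the left side of \eqref{eq:major} is at most
$t^{-\nu(u)}e^{-s\Theta(z/s)}$, which proves \eqref{eq:major}. The
integral estimate follows since $\dim\Delta=\mu(u)-1$.
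\end{proof}

\begin{lemma}\label{lem:ibp}
Assume {\rm(E)}. Let $u\in\R^n_{>0}$, $k\in\{0,1\}$, and let
$N>\nu(u)+k$ be an integer. If $\psi$ is smooth on $\R^n_{>0}$, has
small support, and $|\theta^\gamma\psi|\le Bx^{u-\1}(tM)^k$ for
$|\gamma|\le N$, then
\[
|I_{\R_+^n}[\psi]|\lesssim B\,t^{-\nu(u)}(\log t)^{\mu(u)-1}.
\]
\end{lemma}

\begin{proof}
The operator
\[
\Bigl(1+t^2\sum_j(\theta_jf)^2\Bigr)^{-1}
\Bigl(1-it\sum_j(\theta_jf)\theta_j\Bigr)
\]
fixes $e^{itf}$. By Lemma~\ref{lem:grad} and $|\theta^\gamma f|\lesssim M$,
its coefficients and all their $\theta$-derivatives are $O((1+tM)^{-1})$.
Integrate by parts $N$ times and apply Lemma~\ref{lem:poly}. There are
no boundary terms, because all $u_j$ are positive.
\end{proof}

\begin{proposition}\label{pro:mono}
Under the hypotheses of Theorem~\ref{thm:upper}, for $p\in\Z_+^n$,
\[
I_\Omega[x^p\varphi]=O\bigl(t^{-\nu(p+\1)}(\log t)^{\mu(p+\1)-1}\bigr).
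\]
\end{proposition}

\begin{proof}
Under (E), apply Lemma~\ref{lem:ibp} in each orthant. Now assume (F) and
$\Omega=\R^n$. Put $R=(\sum_{\alpha\in S}x^{2\alpha})^{1/2}\asymp M$. On
$\{R>0\}$ consider the vector fields $V=R^{-\nu(b-e_j)}x^b\partial_j$
given by (F), and $H=\sum_V(Vf/R)^2\gtrsim1$.

To a function $\psi x^qR^{-k}H^{-l}$, with $\psi$ smooth, $q\in\Z_+^n$,
$k\in\R$ and $l\in\Z_+$, attach the numbers $\ip aq-k$ for $a\in\A$. If
they are all nonnegative, the function is bounded, since $q\in kP$ when
$k>0$. By \eqref{eq:Ehat} and $\ip a{b-e_j}\ge\nu(b-e_j)$, the functions
$Vf/R$, $VR/R$, $VH$ and $\operatorname{div}V$ are sums of such functions
with nonnegative numbers. Hence $V$ and its transpose preserve sums of
such functions and lower none of the numbers.

Split the integral with a cut-off $\chi(tR)$, where $\chi=1$ on $[0,1]$
and $\chi=0$ on $[2,\infty)$. The first part is covered by
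Lemma~\ref{lem:poly}. In the second part, integrate by parts
$N>\nu(p+\1)$ times with $(itRH)^{-1}\sum_V(Vf/R)V$. The result is
bounded by finitely many integrals
\[
C\int_{Q_1\cap\{tR\ge1\}}(tR)^{-N}|x^q|R^{-k}dx,
\qquad \ip aq-k\ge\ip ap\ \text{ for all }a\in\A .
\]
Here $\nu(q+\1)-k\ge\nu(p+\1)$, and $\A(q+\1)\subset\A(p+\1)$ in case of
equality. By Lemma~\ref{lem:poly}, the integral of $|x^q|R^{-k}$ over
$\{R\asymp2^{-l}\}$ is therefore
$O(2^{-l\nu(p+\1)}l^{\mu(p+\1)-1})$ for $l\ge1$. Summing over
$2^l\lesssim t$ completes the proof.
\end{proof}

\subsection{Asymptotic expansions}
An \emph{amplitude} is a finite sum of terms $t^kx^p\psi(x)$ with
$k\in\Z_+$, $p\in\Z_+^n$ and $\psi$ smooth. For $a\in\A$, the
\emph{$a$-order} of such a term is $\ip a{p+\1}-k$. Suppose that an
amplitude $A$ has small support and that all its orders are at least $v$.
Then Proposition~\ref{pro:mono} gives
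$I_\Omega[A]=O(t^{-v}(\log t)^{n-1})$.

\begin{proposition}\label{pro:exp}
Under the hypotheses of Theorem~\ref{thm:upper}, {\rm(X)} holds on $\Omega$.
\end{proposition}

\begin{proof}
Put $\theta_a=\sum a_j\theta_j$. For a term of $a$-order $v$,
integration by parts gives
\[
(t\partial_t+v)I_\Omega[t^kx^p\psi]
=I_\Omega\bigl[t^kx^p\bigl(it(f-\theta_af)\psi-\theta_a\psi\bigr)\bigr].
\]
We have
$f-\theta_af=\sum_Sx^\alpha\bigl((1-\ip a\alpha)\psi_\alpha-\theta_a\psi_\alpha\bigr)$.
So the terms on the right have $a$-order greater than $v$, and no other
order has been lowered. Let $q$ be a common denominator of the vectors in
$\A$, let $L\in\N$, and put $B(s)=\prod(s+v)^{\#\A}$, where $v$ runs
through $q^{-1}\Z\cap(0,L)$. Treating the elements of $\A$ one after
another, we get $B(t\partial_t)I_\Omega[\varphi]=O(t^{-L}(\log t)^{n-1})$.
Integrate this Euler equation from $t=\infty$. Up to an error of the same
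size, $I_\Omega[\varphi]$ is a linear combination of the functions
$t^{-v}(\log t)^k$ with $k<\#\A$.
\end{proof}

\subsection{First coefficients}

\begin{proposition}\label{pro:lim}
Assume {\rm(E)}. Let $p\in\Z_+^n$, and let $\nu,\mu,\tau$ and $J=J(\tau)$
belong to $u=p+\1$. Then $t^\nu(\log t)^{1-\mu}I_\Omega[x^p\varphi]$
converges to
\[
c_\tau\Gamma(\nu)\lim_{\ep\to+0}\int_{X_\tau\cap\Omega}
(\ep M_\tau-if_\tau)^{-\nu}x^p\varphi(0,y)\,d\sigma_\tau .
\]
If $\mu=1$, this equals
$\lim_{\ep\to+0}\int_\Omega e^{if_\tau-\ep M_\tau}x^p\varphi(0,y)\,dx$.
The integrals converge absolutely for $\ep>0$.
\end{proposition}

\begin{proof}
We may assume $\Omega=\R_+^n$. Put
\[
F_\ep(t)=t^\nu(\log t)^{1-\mu}I_\Omega[e^{-\ep tM}x^p\varphi].
\]
Since $|\theta^\gamma(1-e^{-\ep tM})|\lesssim\ep tM$, Lemma~\ref{lem:ibp}
gives $|F_\ep-F_0|\lesssim\ep$ uniformly for $t\ge2$. So it suffices to
find $\lim_tF_\ep(t)$ for fixed $\ep>0$.

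Write $x_j=e^{-z_j}$ and $z=(\log t)w+v$. Here $w$ lies in the affine hull
of $\Delta_\tau$, and $v$ lies in the orthogonal complement $W'$ of its
direction space. Then $dz=(\log t)^{\mu-1}dw\,dv$ and
$t^\nu x^u=e^{-\ip uv}$. By \eqref{eq:major}, the integrand of $F_\ep$ is
dominated by $C\exp(-c|v|-c(\log t)\dist(w,\Delta_\tau))$. For $w$ in the
relative interior of $\Delta_\tau$, the functions $tf$ and $tM$ tend to
$f_\tau$ and $M_\tau$ at the point $(e^{-v_j})_j$. By dominated convergence,
\[
\lim_{t\to\infty}F_\ep(t)=\operatorname{vol}(\Delta_\tau)\int_{W'}
e^{if_\tau-\ep M_\tau}x^u\varphi(0,y)\Big|_{x_j=e^{-v_j}}dv .
\]
For $\mu=1$ this is the second formula. In general
$W'=\A_\tau^\perp\oplus\R w_0$, where $w_0$ is the point of the affine
hull of $\Delta_\tau$ nearest to the origin. Translating $v$ by
$-(\log r)w_0$ multiplies $f_\tau$ and $M_\tau$ by $r$, multiplies $x^u$
by $r^\nu$, and fixes $y$. Integration in $r$ gives the first formula.
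\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of nondegeneracy}

In this section $f$ is not assumed to lie in $\E$.

\begin{proposition}\label{pro:nondeg}
Let $\gamma$ be a compact face of $P$.
\begin{enumerate}
\item[(i)] If {\rm(N)} holds on $\R_+^n$, then $f_\gamma$ has no critical
point in $\R^n_{>0}$.
\item[(ii)] If $f\ge0$ and {\rm(N)} holds on $\R^n$, then $f_\gamma$ has
no critical point in the torus.
\end{enumerate}
\end{proposition}

\subsection{Test functions with shrinking support}
The property (N) does not say how many derivatives of $\varphi$ are
needed for the weight $x^p$. We first show that, very near the origin,
this number grows at most linearly with the rate of decay.

Call a family $\Psi=(\Psi_T)$, defined for large $T$, \emph{admissible}
if $\Psi_T(r,x)$ is smooth on $\R_{>0}\times\R^n_+$, is supported in
$\{1\le r\le2,\ |x|\le T^{-1/2}\}$, and satisfies
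$|\partial_r^k\partial_x^\alpha\Psi_T|\le C_{k\alpha}T^{|\alpha|}$. Put
\[
Y_\Psi(\Lambda,T)=\int_0^\infty\!\!\int_{\R_+^n}
e^{itf(x)}\Psi_T(t/\Lambda,x)\,dx\,\frac{dt}t .
\]
Then $\Lambda\partial_\Lambda Y_\Psi=Y_{-r\partial_r\Psi}$ is of the same
kind. It is also obtained by applying $t\partial_t$ to $e^{itf}$.

\begin{lemma}\label{lem:bern}
There are a constant $D\ge1$ and nonzero polynomials $B_j$, $j\in\N$,
depending only on $f$, such that for every admissible $\Psi$ and every $L$
\[
|B_j(\Lambda\partial_\Lambda)Y_\Psi|\le C_{j,L,\Psi}\,\Lambda^{-j}T^{Dj}
\quad\text{for }1\le\Lambda\le T^L .
\]
\end{lemma}

\begin{proof}
We use induction on $n$ and allow $f$ to be flat. If $f$ is flat or
$n=0$, take $B_j(s)=s$. Otherwise let $\hat f\neq0$ be the Taylor series of
$f$. By Bj\"ork's theorem \cite[Chapter~3]{bjo}, there are a nonzero
polynomial $b$ and an operator $\mathcal P(s)$, polynomial in $s$ and
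$\partial_x$ with coefficients in $\C[[x]]$, such that
$b(s)\hat f^s=\mathcal P(s)\hat f^{s+1}$. The $\C[[x]]$-linear map
\[
(it)^ke^{it\hat f}\longmapsto s(s-1)\cdots(s-k+1)\hat f^{s-k}
\]
is injective, commutes with $\partial_x$, and turns $t\partial_t$ into $s$.
Since $\hat fe^{it\hat f}=-i\partial_te^{it\hat f}$, we obtain
\[
b(t\partial_t)e^{it\hat f}=\mathcal P(t\partial_t)(\hat fe^{it\hat f})
=t^{-1}\mathcal P_1(t\partial_t)e^{it\hat f}
\]
for another operator $\mathcal P_1$ of this type. Put
$b_j(s)=b(s)b(s+1)\cdots b(s+j-1)$. Iteration gives
$b_j(t\partial_t)e^{it\hat f}=t^{-j}\mathcal P_j(t\partial_t)e^{it\hat f}$,
where $\mathcal P_j$ has order at most $D_0j$ in $\partial_x$, with
$D_0\in\N$ independent of $j$.

Realize the coefficients of $\mathcal P_j$ by smooth functions. The
identity then holds for $f$, up to $e^{itf}$ times a Laurent polynomial
in $t$ with flat coefficients. For $1\le\Lambda\le T^L$, the contribution
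of this error to $b_j(\Lambda\partial_\Lambda)Y_\Psi$ is smaller than any
power of $1/T$. In the main term, integrate by parts in $t$ and $x$. The
interior terms are $O(\Lambda^{-j}T^{D_0j})$. Each boundary term has the
form $\Lambda^kT^{D_0j}Y'$ with $-j\le k\le D_0j$, where $Y'$ is an
integral of the same kind for one of the phases $f|_{x_l=0}$.

Let $D'$ and $B'_j$ be given by the induction hypothesis for that phase.
Applying $B'_{(D_0+1)j}(\Lambda\partial_\Lambda-k)$ to the boundary term
makes it $O(\Lambda^{-j}T^{D_0j+D'(D_0+1)j})$. All these bounds survive
further applications of $\Lambda\partial_\Lambda$. So we may take for
$B_j$ the product of $b_j$ and these finitely many polynomials.
\end{proof}

\begin{lemma}\label{lem:linear}
Assume {\rm(N)} on $\R_+^n$. Let $p\in\Z_+^n$ and $j\in\Z_+$ satisfy
$\nu(p)\ge j$. If $\Psi$ is admissible, then
$|Y_{x^p\Psi}|\lesssim\Lambda^{1-j}T^{Dj}$ for all $\Lambda\ge1$ and
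large $T$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$ and $Y=Y_{x^p\Psi}$. A smooth
function on $\R_+^n$ with small support extends to an element of
$C_0^\infty(V_p)$. Since $\nu(p+\1)>j$, the uniform boundedness principle
gives $K$ such that
$|I_{\R_+^n}[x^p\varphi]|\lesssim t^{-j}\|\varphi\|_{C^K(\R_+^n)}$ for
such functions. Hence $Y$ and each $(\Lambda\partial_\Lambda)^kY$ are
\begin{equation}\label{eq:crude}
O(\min\{1,\Lambda^{-j}T^K\})\quad\text{for all }\Lambda>0 .
\end{equation}
Choose $\sigma\in(j-1,j)$ such that $B_j$ has no zero with real part
$-\sigma$. Put $\Lambda=e^s$ and $y(s)=\Lambda^\sigma Y$. Then
\[
B_j(d/ds-\sigma)y=\Lambda^\sigma B_j(\Lambda\partial_\Lambda)Y=O(T^{Dj})
\quad\text{for all }s\in\R .
\]
Indeed, take $L=K/(j-\sigma)$, use Lemma~\ref{lem:bern} for
$1\le\Lambda\le T^L$, and use \eqref{eq:crude} for the other $\Lambda$.
The operator on the left has no purely imaginary characteristic root.
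So it has an integrable fundamental solution, and its kernel contains no
nonzero bounded function. For fixed $T$, the function $y$ is bounded by
\eqref{eq:crude}. Therefore $y=O(T^{Dj})$.
\end{proof}

\subsection{An application of Carlson's theorem}
Carlson's theorem \cite[Section~5.8]{tit} is the following statement.
Let $R(u)$ be holomorphic and $O(e^{C|u|})$ on $\re u\ge0$, and
$O(e^{c|u|})$ with $c<\pi$ on the imaginary axis. If $R$ vanishes on
$\Z_+$, then $R\equiv0$. We use it to turn the absence of poles at
integers into absolute convergence.

\begin{lemma}\label{lem:carlson}
Let $F$ be a complex polynomial and $G,H$ real polynomials, all vanishing
at the origin. Assume that $\re F$, $G$, $H$ are positive on
$\R_+^n\setminus\{0\}$, and that $H|F|\lesssim G$ on $[0,1]^n$.
Let $j\in\N$, $1<\kappa_0<2$ and
\[
Z(s,u)=\int_{[0,1]^n}F^{-s}G^uH^j\,dx .
\]
If $Z(\cdot,k)$ extends holomorphically to $\re s<\kappa_0k-1$ for every
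$k\in\N$, then $(H/G^{1-1/\kappa_0})^j$ is integrable on $[0,1]^n$.
\end{lemma}

\begin{proof}
\emph{Step 1. Candidate poles.}
By Hironaka's theorem \cite{hir}, there is a proper real analytic
modification $\pi$ with the following property. The set $\pi^{-1}(0)$ is
covered by finitely many charts, with coordinates $\xi$, in which
$x_1,\dots,x_n$, $|F|^2$, $G$, $H$ and the Jacobian are monomials times
units. Up to a null set, the preimage of $\R_+^n$ in a chart is a union
of orthants. Take one of them to be $\xi\ge0$.

An analytic function bounded by a monomial is divisible by it. Applying
this to $\re F$ and $\im F$, we can write
\[
F=\xi^AU,\qquad G=\xi^BV,\qquad H=\xi^C\cdot(\text{unit}),
\]
with analytic units $U,V$ such that $\re U\ge0$ and $V>0$ for $\xi\ge0$.
The three functions have the same zeros in $\xi\ge0$. Hence $A_l$, $B_l$,
$C_l$ are all zero or all positive. Moreover $B_l\le A_l+C_l$, because
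$H|F|\lesssim G$.

Take cut-off functions $\chi$, supported in fixed compact subsets of the
charts, whose sum is one near $\pi^{-1}(0)$. Up to an entire function,
$Z$ is a finite sum of integrals
\begin{equation}\label{eq:chart}
\int_{\R_+^n}\xi^{\zeta-\1}U^{-s}V^uW\chi\,d\xi,\qquad
\zeta_l=-A_ls+B_lu+jC_l+k_l,
\end{equation}
with $W$ analytic and $k_l\in\N$. For $K\in\N$, integration by parts
turns \eqref{eq:chart} into
\begin{equation}\label{eq:chart2}
\frac{(-1)^{nK}}{\prod_l\zeta_l(\zeta_l+1)\cdots(\zeta_l+K-1)}
\int_{\R_+^n}\xi^{\zeta+(K-1)\1}\,
\partial^{K\1}(U^{-s}V^uW\chi)\,d\xi .
\end{equation}
So $Z$ is meromorphic on $\C^2$. Its polar set is a union of some of the
lines
\begin{equation}\label{eq:lines}
A_ls=B_lu+jC_l+k\qquad(A_l>0,\ k\in\N).
\end{equation}

\emph{Step 2. A polar line of least slope.}
We claim that every polar line has slope $B_l/A_l\ge\kappa_0$. Suppose
not, and let $s=\kappa u+c$ be a polar line of least slope. Then
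$\kappa<\kappa_0$. Let $m$ be the order of the pole along this line.
There are only finitely many slopes, and the intercepts are positive and
form a discrete set. So, for small $\ep$ and a large integer $u_0$, the
discs $|s-\kappa u-c|\le\ep$ with $\re u\ge u_0$ meet no other polar
line. Hence
\[
R(u)=\frac1{2\pi i}\oint_{|\sigma|=\ep}
\sigma^{m-1}Z(\kappa u+c+\sigma,u)\,d\sigma
\]
is holomorphic for $\re u\ge u_0$, and is not identically zero. After
enlarging $u_0$, the hypothesis gives $R(k)=0$ for all integers
$k\ge u_0$.

\emph{Step 3. Growth of $R$.}
An entire function contributes nothing to $R$. So we may compute $R(u)$
from \eqref{eq:chart2}, with cut-offs that depend on $u$. The numbers
$\kappa$ and $c$ are rational. Hence there is $q\in\N$ such that, for a
fixed small $\ep$, all $\zeta_l$ on the contour stay uniformly away from
$-\Z_+$ whenever $\dist(u,q^{-1}\Z)\ge1/(4q)$. For these $u$, the
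denominator in \eqref{eq:chart2} has modulus at least $(c_1K)^{nK}$, with
$c_1>0$.

Take $K\asymp1+|u|$ larger than $|s|$, $|u|$ and all $|\zeta_l|+1$.
Choose cut-offs of Ehrenpreis type, with
$|\partial^\alpha\chi|\le(CK)^{|\alpha|}$ for $|\alpha|\le nK$
\cite[Section~1.4]{hor}. Such bounds are preserved by products and by
analytic changes of coordinates, so they can be imposed on the partition
of unity. Cauchy's inequalities give
$|\partial^\alpha(U^{-s}V^uW)|\le C^{K+|\alpha|}\alpha!$. Thus
\eqref{eq:chart2} is $O(C^K)$, and $R(u)=O(e^{C|u|})$. The maximum
principle extends this bound to the excluded discs.

On the line $\re u=u_0$, fixed $K$ and fixed cut-offs suffice. Since
$|\arg U|\le\pi/2$, we get
$|R(u)|\le C(1+|u|)^Ce^{\pi\kappa|\im u|/2}$ there. As $\kappa<2$,
Carlson's theorem gives $R\equiv0$. This contradiction proves the claim.

\emph{Step 4. Conclusion.}
For every polar line we now have
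$C_l\ge B_l-A_l\ge(1-1/\kappa_0)B_l$. By \eqref{eq:lines}, $Z(0,u)$ is
holomorphic in an open half-plane containing $\re u\ge-j(1-1/\kappa_0)$.
But $Z(0,u)$ is the Laplace transform of a positive measure. By Landau's
theorem it is singular at its abscissa of convergence. So the integral
converges at $u=-j(1-1/\kappa_0)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:nondeg}}
Suppose that there is a critical point. After a diagonal linear change of
variables, it is $\1$. Let $A=\gamma\cap\Z^n$ and
$f_\gamma=\sum_Ac_\alpha x^\alpha$. Choose $b\in\N^n$ such that
$\ip b\cdot$ attains its minimum $h\in\N$ on $P$ exactly along $\gamma$.
We have $\sum c_\alpha\alpha=0$, and pairing with $b$ gives
$\sum c_\alpha=0$. For small $r>0$ consider the box
\[
\mathcal B_r=\{x:r^{b_l}\le x_l\le(1+r)r^{b_l},\ l=1,\dots,n\},
\]
whose volume is $r^{|b|+n}$, where $|b|=\sum b_l$.

We start with (ii). Fix $\alpha\in A$ and $j\in\N$, and take $\varphi\ge0$
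of small support with $\varphi(0)>0$. By (N), the image under $f$ of the
positive measure $x^{2j\alpha}\varphi\,dx$ has Fourier transform
$O(|t|^{-2j})$. Its density is thus of class $C^{2j-2}$, and vanishes on
the negative axis. So the mass of $[0,\delta]$ is $O(\delta^{2j-1})$. On
$\mathcal B_r$ we have $f=O(r^{h+1})$. Hence
$r^{2jh+|b|+n}\lesssim r^{(h+1)(2j-1)}$, which is false for large $j$.

To prove (i), write $\|x\|=x_1+\dots+x_n$. Let $N>\max\{h,2D\}$ be an
integer, with $D$ from Lemma~\ref{lem:bern}, and let $f_N$ be the Taylor
polynomial of $f$ of degree $N$. Let $S'$ be the set of minimal elements
of $(P\cap\Z^n)\setminus\gamma$. Put
\begin{gather*}
H_0=\sum_{\alpha\in A}x^\alpha,\qquad
H_1=\|x\|^N+\sum_{\alpha\in S'}x^\alpha,\qquad
G_0=\sum_{\alpha,\alpha'\in A}(x^\alpha-x^{\alpha'})^2,\\
F=\|x\|^N-if_N,\qquad H=H_0+H_1,\qquad G=G_0+HH_1 .
\end{gather*}
We verify the hypotheses of Lemma~\ref{lem:carlson} for every $j$, with
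$\kappa_0=2(1-D/N)$.

First we show $H_0|f_\gamma|\lesssim G_0$ on $\R^n_{>0}$. Given $x$, let
$\alpha_0\in A$ maximize $x^\alpha$, and put
$v_\alpha=\log x^{\alpha-\alpha_0}\le0$. If some $v_\alpha<-1$, then
$G_0\gtrsim H_0^2$. Otherwise, the two relations for the $c_\alpha$ give
\[
|f_\gamma|
=x^{\alpha_0}\Bigl|\sum c_\alpha(e^{v_\alpha}-1-v_\alpha)\Bigr|
\lesssim x^{\alpha_0}\sum(e^{v_\alpha}-1)^2\lesssim G_0/H_0 .
\]
On $[0,1]^n$ we have $|F|\lesssim|f_\gamma|+H_1$ and
$|f_\gamma|\lesssim H_0$. Hence $H|F|\lesssim G$.

Next, for $\psi\in C_0^\infty((1,2))$ and $k\in\N$, consider
\[
\Phi(\Lambda)=\int_0^\infty\psi(t/\Lambda)
\int_{[0,1]^n}e^{-tF}G^kH^j\,dx\,\frac{dt}t .
\]
The polynomial $G^kH^j$ is a linear combination of terms $x^p\|x\|^{Nl}$
with $0\le l\le2k+j$ and $\nu(p)\ge2k+j-l$. Let $\chi$ be a cut-off
function supported in the unit ball and equal to one near the origin.
The family
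\[
\Psi_T(r,x)=\psi(r)\chi(T^{1/2}x)\|Tx\|^{Nl}
\exp\bigl(-r\|Tx\|^N-irT^N(f-f_N)(x)\bigr)
\]
is admissible. Indeed, in the variable $X=Tx$, every derivative of
$T^N(f-f_N)$ is $O((1+|X|)^N)$. Take $T=\Lambda^{1/N}$. Then the term
$x^p\|x\|^{Nl}$ contributes $\Lambda^{-l}Y_{x^p\Psi}(\Lambda,T)$ to
$\Phi$, up to an error from $1-\chi$ that decreases faster than any power
of $\Lambda$. By Lemma~\ref{lem:linear},
\[
\Phi(\Lambda)=O(\Lambda^{1-(2k+j)(1-D/N)})=O(\Lambda^{1-\kappa_0k})
\quad\text{as }\Lambda\to\infty .
\]
Also $\Phi$ is bounded, and for $0<\re s<n/N$ Fubini's theorem gives
\[
\int_0^\infty\Phi(\Lambda)\Lambda^{s-1}d\Lambda
=\Gamma(s)Z(s,k)\int_0^\infty\psi(r)r^{-s-1}dr .
\]
Since $\psi$ is arbitrary, $Z(\cdot,k)$ extends holomorphically to
$\re s<\kappa_0k-1$.

By Lemma~\ref{lem:carlson}, every power of $H/G^{1-1/\kappa_0}$ is
integrable on $[0,1]^n$. On $\mathcal B_r$, however, $H\asymp r^h$ and
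$G\lesssim r^{2h+1}$. As $N\to\infty$, $1-1/\kappa_0$ tends to $1/2$. So
for large $N$ we have $H/G^{1-1/\kappa_0}\gtrsim r^{-\delta}$ on
$\mathcal B_r$, with $\delta>0$. This is a contradiction when
$j\delta>|b|+n$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of the class $\E$}

\begin{proposition}\label{pro:class}
Let $f$ be nondegenerate. Suppose that {\rm(X)} and {\rm(N)} hold on
every orthant, or that $f\ge0$ and they hold on $\R^n$. Then $f\in\E$.
\end{proposition}

In this section $\Omega$ is an orthant in the first case, and $\R^n$ in
the second.

\subsection{The distance from $\E$}
Consider the finitely many pairs $(a,b)$, where $a\in\A$,
$J=\{j:a_j>0\}$, $b\in\Z_+^J$ and $\ip ab<1$. The functions
\[
R_{a,b}(y)=(\partial_{x_J}^bf)(0,y)/b!
\]
are flat at $y=0$, because the Taylor series of $f$ is supported in $P$.
They are zero if $J=\{1,\dots,n\}$. Apply \eqref{eq:dec} to $f$, now with
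an integer $D$ such that $Da_j\ge1$ for all nonzero entries $a_j$. Put
\[
f_0=\sum_{q\in P}x^qf^{[q]},\qquad R=f-f_0,\qquad
h(\rho)=\max_{(a,b)}\|R_{a,b}\|_{C^{nD}(Q_\rho)} .
\]
If $q\notin P$, then $(a,q_J)$ is one of our pairs for some $a$, and the
entries of $q_J$ are less than $D$. By \eqref{eq:decbound},
\begin{equation}\label{eq:defect}
\sup_{Q_\rho}|R|\lesssim h(\rho),\qquad
h(\rho)=O(\rho^L)\ \text{ for every }L .
\end{equation}
So $f_0$ has the same Taylor series as $f$, and satisfies (E). Moreover
$(\partial_{x_J}^bR)(0,y)/b!=R_{a,b}(y)$ for each pair. We write
$I^0_\Omega$ for the integral with phase $f_0$. The goal is to show that
$h(\rho)=0$ for some $\rho>0$.

\subsection{Amplitudes attached to a facet}
We need an amplitude whose leading coefficient comes from one prescribed
facet and does not vanish. The following identity supplies it.

\begin{lemma}\label{lem:flag}
Let $A$ be a finite spanning subset of a Euclidean space $W$, contained
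in an affine hyperplane that avoids the origin. Let $\mathcal C$ be the
cone generated by $A$, and let $u_0\in\mathcal C$. There is a polynomial
$\Pi$ in variables $z_\alpha$, $\alpha\in A$, with two properties.
Each of its monomials $\prod z_\alpha^{k_\alpha}$ has exponent
$u=\sum k_\alpha\alpha$ in $u_0+\operatorname{Int}\mathcal C$. If
$z_\alpha=c_\alpha e^{\ip\alpha w}$ with all $\re c_\alpha>0$, then
\[
\int_W\Pi(z)\,e^{-\sum z_\alpha}\,dw=1 .
\]
\end{lemma}

\begin{proof}
For $u\in\operatorname{Int}\mathcal C$ we have
$\ip uw\le C\max\{0,\max_A\ip\alpha w\}-c|w|$. So the integrals below
converge absolutely.

First let $u_0=0$, and use induction on $\dim W$, starting with $\Pi=1$
in dimension zero. Let $e$ be the inner unit normal of a facet of
$\mathcal C$. Let $\Pi'$ be the polynomial for $A'=A\cap e^\perp$ in
$e^\perp$, and put $\Pi=\Pi'\sum_A\ip e\alpha z_\alpha$. Its exponents lie
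in $\operatorname{Int}\mathcal C$. The factor $\Pi'$ is constant in the
direction $e$, and the other factor is the derivative of $\sum z_\alpha$
in that direction. Integration in that direction therefore leaves
$\int_{e^\perp}\Pi'\exp(-\sum_{A'}z_\alpha)\,dw'=1$.

Next, let $e$ be the inner normal of any facet. By integration by parts,
the integral of a monomial with exponent
$u\in\operatorname{Int}\mathcal C$ is unchanged when the monomial is
multiplied by $\ip eu^{-1}\sum_A\ip e\alpha z_\alpha$. This raises $\ip eu$
by at least a fixed positive amount, and does not lower the corresponding
quantity for any other facet. Finitely many such steps move all exponents
into $u_0+\operatorname{Int}\mathcal C$.
\end{proof}

Fix a pair $(a,b)$ with $J\ne\{1,\dots,n\}$. Integrals in $y$ are taken
over the set where $(0,y)\in\Omega$.

\begin{lemma}\label{lem:omega}
There are a number $v$, an amplitude $\omega$ and a function $w(y)$ with
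the following properties.
\begin{enumerate}
\item[(i)] Each term $t^kx^p\psi$ of $\omega$ has $p_J\ge b$ and $a$-order
$v$. Its $a'$-order exceeds $v+\ip{a'}b$ for every
$a'\in\A\setminus\{a\}$.
\item[(ii)] $t^vI^0_\Omega[\omega\varphi]\to\int w(y)\varphi(0,y)\,dy$
for $\varphi$ of small support.
\item[(iii)] For small $y$ off the coordinate hyperplanes, $w$ is smooth
and nonzero, and each derivative of $1/w$, including $1/w$ itself, is
bounded by a constant times a power of $1/\min_j|y_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the facet with normal $a$, and let $A\subset\Z_+^J$ be the
projection of $S\cap\tau$. Then $A$ spans $\R^J$ and lies in the
hyperplane $\ip a\cdot=1$. Write
$(f_0)_\tau=\sum_Ac_\alpha(y)x_J^\alpha$, and let $\mathcal C$ be the cone
generated by $A$.

The coordinate functions on $\R^J$ are nonzero linear forms that are
nonnegative on $\mathcal C$. So are the forms $\ip{a'-a}\cdot$, where
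$a'\in\A\setminus\{a\}$ is supported in $J$. Take for $u_0$ a large
multiple of an interior point of $\mathcal C$. Then every
$u\in u_0+\mathcal C$ satisfies $u\ge b+\1$, and
$\ip{a'-a}u>\ip{a'}b$ for these $a'$. The orders for the remaining $a'$
can be made as large as we wish by a factor $y^{2l\1}$ with $l$ large.

\emph{The case of an orthant.} Assume $\Omega=\R^n_+$. With $\Pi$ from
Lemma~\ref{lem:flag}, take $v=0$, $w=y^{2l\1}$ and
\[
\omega=\Pi\bigl((-itc_\alpha(y)x_J^\alpha)_{\alpha\in A}\bigr)\,
x_J^{-\1}y^{2l\1}.
\]
Then (i) and (iii) hold. Write $M_\tau=\sum_Am_\alpha(y)x_J^\alpha$,
where $m_\alpha>0$ if all $y_j>0$. By Proposition~\ref{pro:lim}, the limit
in (ii) is
\[
\lim_{\ep\to+0}\int_{\R_+^n}
e^{-\sum(\ep m_\alpha-ic_\alpha)x_J^\alpha}\,
\Pi\bigl((-ic_\alpha x_J^\alpha)_\alpha\bigr)\,
x_J^{-\1}w(y)\varphi(0,y)\,dx .
\]
Replace $-ic_\alpha$ by $\ep m_\alpha-ic_\alpha$ inside $\Pi$. This adds
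positive powers of $\ep$ times integrals that have finite limits, again by
Proposition~\ref{pro:lim}. After the replacement, the integral in $x_J$
equals one, by Lemma~\ref{lem:flag} in the coordinates $\log x_j$. This
proves (ii).

\emph{The case $f\ge0$, $\Omega=\R^n$.} Take $\omega=x^p$ and
$v=\ip a{p+\1}$, where $p$ has even entries, $p_J+\1\in u_0+\mathcal C$,
and the other entries are large. By Lemma~\ref{lem:grad},
$(f_0)_\tau\asymp M_\tau$. So we may put $\ep=0$ in the first formula of
Proposition~\ref{pro:lim}. Undoing the integration in $r$ from its proof,
we get (ii) with
\[
w(y)=e^{i\pi v/2}\int_{\R^J}e^{-(f_0)_\tau(x)}x^p\,dx_J .
\]
If all $|y_j|\ge\delta$, then
$\delta^C\sum_A|x_J^\alpha|\lesssim(f_0)_\tau\lesssim\sum_A|x_J^\alpha|$.
Hence $|w|$ is bounded below by a power of $\delta$. By scaling in $x_J$,
each derivative of $w$ is bounded above by a power of $1/\delta$. This
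gives (iii).
\end{proof}

\subsection{A superlinear inequality}

\begin{lemma}\label{lem:super}
There are $\rho_0>0$ and $K$ such that, for $\rho\le\rho_0$ and all
$\varphi$ supported in $Q_\rho$,
\[
\Bigl|\int R_{a,b}(y)w(y)\varphi(0,y)\,dy\Bigr|
\lesssim h(\rho)^{3/2}\|\varphi\|_{C^K}.
\]
\end{lemma}

\begin{proof}
Denote the integral by $c(\varphi)$. Choose a polynomial $q$ with
$q(b)=1$ that vanishes at the finitely many other $b'\in\Z_+^J$ with
$\ip a{b'}\le\ip ab$. By Taylor's formula in $x_J$,
\begin{equation}\label{eq:isolate}
q(\theta_J)R=R_{a,b}(y)x_J^b+\sum_{\ip a{b'}>\ip ab}x_J^{b'}\psi_{b'}(x),
\end{equation}
where the sum is finite and the $\psi_{b'}$ are smooth. The transpose of
$\theta_j$ with respect to $e^{itf_0}dx$ on $\Omega$ is
$\theta_j^*=-\theta_j-1-it\theta_jf_0$. It lowers no order of an
amplitude. Put
\[
A=q(\theta_J^*)(x_J^{-b}\omega\varphi).
\]
All orders of $A$ are at least $v-\ip ab>v-1$, and only finitely many
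monomials occur, independently of $\varphi$. So, for small $\rho_0$, both
$I_\Omega[A]$ and $I^0_\Omega[A]$ are $o(t^{1-v})$, by (N) and
Proposition~\ref{pro:mono} respectively. On the other hand,
\[
t^vI_\Omega^0[RA]
=t^vI^0_\Omega[(q(\theta_J)R)\,x_J^{-b}\omega\varphi]\to c(\varphi),
\]
by Lemma~\ref{lem:omega}, since the sum in \eqref{eq:isolate} produces
only terms all of whose orders exceed $v$. Consequently
\begin{align*}
E(t)&:=it^{v-1}\bigl(I_\Omega[A]-I^0_\Omega[A]-itI^0_\Omega[RA]\bigr)\\
&\phantom{:}=it^{v-1}I^0_\Omega\bigl[(e^{itR}-1-itR)A\bigr]
\end{align*}
tends to $c(\varphi)$. The second expression and \eqref{eq:defect} give
\[
|E(t)|\lesssim t^kh(\rho)^2\|\varphi\|_{C^k}\quad\text{for }t\ge2,
\]
with some $k\in\N$.

By (X) for $f$ and for $f_0$, the function $E(t)-c(\varphi)$ has an
expansion of the form \eqref{eq:exp}. Only negative exponents occur in it.
The operator $E(t)\mapsto(E(2t)-2^\alpha E(t))/(1-2^\alpha)$ fixes
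constants and lowers the logarithmic degree of the terms with exponent
$\alpha$. Composing such operators, we find finitely many numbers $\ell_j$,
independent of $\varphi$, such that
\[
\sum_{j\ge0}\ell_jE(2^jt)-c(\varphi)=O(t^{-3k}).
\]
By the uniform boundedness principle on the smooth functions supported
in $Q_{\rho_0}$, this error is at most $Ct^{-3k}\|\varphi\|_{C^K}$ for
some $K\ge k$. Therefore
\[
|c(\varphi)|\lesssim(t^kh(\rho)^2+t^{-3k})\|\varphi\|_{C^K}
\quad\text{for all }t\ge2 .
\]
Take $t^k=h(\rho)^{-1/2}$, or let $t\to\infty$ if $h(\rho)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:class}}
Let $0<2\delta<\rho\le\rho_0$, and let the entries of $y_0$ have modulus
at most $\rho-2\delta$. After reflections we may assume that they are
nonnegative, because the hypotheses hold on every orthant or on $\R^n$.
Put $n'=n-\#J$. Given $L$, choose $\kappa\in C_0^\infty((1,2)^{n'})$ with
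integral one whose moments of orders $1,\dots,L-1$ vanish. Let $\chi$ be a
cut-off function supported in the unit cube of $\R^J$, with $\chi(0)=1$.
For $|\gamma|\le nD$, apply Lemma~\ref{lem:super} to
\[
\varphi(x)=\chi(x_J/\delta)\,w(y)^{-1}(-\partial_y)^\gamma
\bigl[\delta^{-n'}\kappa((y-y_0)/\delta)\bigr].
\]
On its support all $y_j\ge\delta$. So Lemma~\ref{lem:omega}(iii) gives
$\|\varphi\|_{C^K}\le C_L\delta^{-K'}$, where $K'\in\N$ does not depend on
$L$. Moreover $c(\varphi)=\partial^\gamma R_{a,b}(y_0)+O(\delta^L)$.
Taking the maximum over $y_0$, $\gamma$ and $(a,b)$, we obtain
\[
h(\rho-2\delta)\le C_L\bigl(\delta^{-K'}h(\rho)^{3/2}+\delta^L\bigr).
\]
Choose $L=5K'$, $\sigma=1/(4K')$ and $\delta=h(\rho)^\sigma$. Then
\[
h\bigl(\rho-2h(\rho)^\sigma\bigr)\le Ch(\rho)^{5/4}\le h(\rho)/2
\]
for all small $\rho$. Note that $2h(\rho)^\sigma<\rho$ by
\eqref{eq:defect}, and that the inequality is trivial if $h(\rho)=0$.

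Start from a small $\rho_1$ and put $\rho_{j+1}=\rho_j-2h(\rho_j)^\sigma$.
Then $h(\rho_j)\le2^{1-j}h(\rho_1)$. Hence
$\rho_1-\rho_j\le Ch(\rho_1)^\sigma<\rho_1/2$ for all $j$, again by
\eqref{eq:defect}. Since $h$ is nondecreasing, $h(\rho_1/2)=0$. Thus
$f=f_0$ near the origin, and $f\in\E$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems in Section~4}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The property (X) is Proposition~\ref{pro:exp}. If $\hat d>0$, apply
Proposition~\ref{pro:mono} to each term of \eqref{eq:dec} and use
Lemma~\ref{lem:dec}. If $\hat d=0$, choose $D$ with $Da_j>L$ for all
nonzero entries $a_j$. As in the proof of that lemma, every term with
nonzero germ then has $\nu(q+\1)>L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
The existence of $C_\tau$ and the assertion (i) follow from
Lemma~\ref{lem:dec} and Propositions~\ref{pro:mono} and~\ref{pro:lim}.

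(ii) By (i), the equalities hold exactly when $\sum_JC_J$ has a nonzero
germ at the origin. Suppose that some $C_J$ has a nonzero germ, and take
$J$ maximal with this property. Choose $\varphi$ of arbitrarily small
support with $C_J(\varphi)\ne0$. Put
$\varphi_\delta=\varphi\prod_{j\in J}\chi(x_j/\delta)$, where
$\chi\in C_0^\infty(\R)$ and $\chi(0)=1$. Then
$C_J(\varphi_\delta)=C_J(\varphi)$, and $C_{J'}(\varphi_\delta)=0$ for
$J'\supsetneq J$.

For any other principal face $\tau$ there is $j\in J\setminus J(\tau)$.
Let $x^qg^{[q]}$ be a term of $g_\tau$. For small $s>0$, replacing $q+\1$
by $q+\1-se_j$ changes neither $\nu$ nor $\mu$. Moreover
\[
|\theta^\gamma(x^qg^{[q]}\varphi_\delta)|
\lesssim\delta^s|x^q|\,|x_j|^{-s}.
\]
Lemma~\ref{lem:ibp} gives $C_\tau(\varphi_\delta)=O(\delta^s)$. Hence the
sum over all principal faces is nonzero on $\varphi_\delta$ for small
$\delta$. The opposite implication is clear.

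(iii) Assume $g_\tau\ge0$ for $\tau\in\mathcal F$, and take $\varphi\ge0$
with $\varphi(0)>0$. The dilations given by the span of $\A_\tau$ fix $y$,
multiply $f_\tau$ and $g_\tau$ by positive numbers, and move any point of
the torus into $X_\tau$. So $g_\tau\varphi(0,y)$ is nonnegative on
$X_\tau$, and positive on a nonempty open subset.

In case (a), for $\ep\le1$,
\[
\re(\ep M_\tau-if_\tau)^{-\lambda}
\ge\cos(\pi\lambda/2)(M_\tau+|f_\tau|)^{-\lambda}>0 .
\]
Hence $\re C_J(\varphi)>0$.

In cases (b) and (c) we have $|f_\tau|\asymp M_\tau$. For (b) this is
Lemma~\ref{lem:grad}. For (c), note that in the coordinates $\log|x_j|$
the gradient of $f_\tau$ is comparable to $M_\tau$ and the second
derivatives are $O(M_\tau)$. So a point where $|f_\tau|/M_\tau$ is small
would have a zero of $f_\tau$ nearby. We may therefore put $\ep=0$, and
the kernel becomes $e^{\pm i\pi\lambda/2}|f_\tau|^{-\lambda}$. In case (b)
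the sign is the same everywhere. In case (c) the real part has the sign of
$\cos(\pi\lambda/2)\neq0$. In both cases $C_J(\varphi)\neq0$.

In case (d), the real part of the kernel is
$\ep M_\tau/(\ep^2M_\tau^2+f_\tau^2)\ge0$. At a zero of $f_\tau$, the
derivatives along the above dilations vanish. So, by Lemma~\ref{lem:grad},
the zero is a regular point of $f_\tau|_{X_\tau}$. Near a zero at which
$g_\tau\varphi(0,y)>0$, the integral of this Poisson kernel stays bounded
below as $\ep\to0$. Hence $\re C_J(\varphi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Propositions~\ref{pro:mono} and~\ref{pro:exp}, (i) implies (ii) and
(iii). Conversely, Proposition~\ref{pro:nondeg} gives nondegeneracy. In
case (ii) it is applied to each orthant after reflections, and in case
(iii) to $f$ or $-f$. Proposition~\ref{pro:class} then gives $f\in\E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
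\section{Examples}

\subsection{Weights outside $\E$}
The examples of \cite[Section~15]{kn} are explained by the points at
infinity in $\hat S(g)$. For
\[
f=x_1^4,\qquad g=x_1^2x_2^2+e^{-1/x_2^2},
\]
the point $(0,\infty)$ gives $\hat d=4$, while $d(f,g)=4/3$. For
\[
f=x_1^4x_2^4x_3^4,\qquad
g=x_1^4x_2^4x_3^2+x_1^2x_2^2x_3^4e^{-1/x_3^2},
\]
we have $\hat d=d(f,g)=4/3$. The point $(2,2,\infty)$ gives $\hat m=2$,
while $m(f,g)=1$. In both cases Theorem~\ref{thm:equal} recovers the
values of $\beta$ and $\eta$ that were computed there directly.

\subsection{Cancellation between principal faces}\label{ex:cancel}
Let
\[
f=x_1^6+x_1^2x_2^2+x_2^6,\qquad g=x_1^2-x_2^2 .
\]
The phase is convenient, nonnegative and nondegenerate, and
$\A=\{(\frac16,\frac13),(\frac13,\frac16)\}$. We have $d(f,g)=6/5$ and
$m(f,g)=1$. Both compact edges are principal, with $g_\tau=x_1^2$ and
$g_\tau=-x_2^2$ respectively. So the hypotheses of \cite[Theorem~4.4]{kn}
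are satisfied. By Theorem~\ref{thm:equal}(i), the coefficient of
$t^{-5/6}$ is a constant multiple of $\varphi(0)$. The constant is zero,
because $I(t;\varphi)=0$ for every symmetric $\varphi$. Hence
$\beta(f,g)<-1/d(f,g)$. A sign condition on a single principal face is
therefore not enough.

\subsection{Neither (X) nor (N) can be omitted}
The phases
\[
(x_1-e^{-1/x_2^2})^2\quad\text{and}\quad x_1^2+e^{-1/x_2^2}
\]
are nonnegative and nondegenerate, and do not lie in $\E$. The first has
(X) on $\R^2$, by a change of variables. The second has (N) on $\R^2$, as
one sees by integrating first in $x_1$. By Theorem~\ref{thm:converse},
each lacks the other property.

\subsection{Phases that change sign}\label{ex:sign}
The phase
\[
f=(x_1-x_2)^2+x_2^2x_3
\]
is degenerate on its compact edge. Here $\A=\{(\frac12,\frac12,0)\}$ and
$M\asymp x_1^2+x_2^2$. Since
\[
M^{1/2}|\partial_1f|+|\partial_3f|=2M^{1/2}|x_1-x_2|+x_2^2\gtrsim M,
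\]
it satisfies (F) with the pairs $(0,1)$ and $(0,3)$. Thus
\eqref{eq:upper} holds on $\R^3$ for every smooth weight, although (E)
fails. By Theorem~\ref{thm:converse}, it fails on some orthant for some
monomial weight. So the sign hypothesis for (iii) in that theorem cannot
be removed.

\end{document}
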